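# Single-mode flutter of a cantilever beam in a tapered passage: exact thresholds and instability at vanishing flow velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cantilever beam in confined axial flow flutters at a velocity that depends on the shape of the walls. From one- and two-mode computations, Soares et al. found that single-mode flutter requires a sufficiently expanding passage, and that narrowing lowers the two-mode threshold. Here we treat the same model analytically. We first prove that the first mode can flutter alone exactly when the slope exceeds a constant $\beta_c\in(0.22,0.23)$. We then remove the modal truncation and obtain the limiting critical velocity of a heavy, lightly damped beam, which shows that single-mode flutter occurs at every slope. Our main result concerns narrowing passages. For every mass ratio below an explicit bound, there are infinitely many slopes at which the undamped beam flutters at *all* sufficiently small flow velocities. With a damping ratio $\zeta$, the critical velocity at these slopes is $O(\zeta^{1/3})$. Finally, we construct branches of periodic solutions of the untruncated nonlinear equations, give a formula for their direction, and prove that they are supercritical in two regimes.

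## MODEL DESCRIPTION

We use the model of Soares et al. [1], with their loss coefficients $K_0=0$ and $K_L=1$. Its parameters are the mass ratio $M^*$, the confinement ratio $H^*$, the reduced velocity $U^*$, a modal damping ratio $\zeta$ and the slope $\beta\in(-1,1)$, positive for an expanding passage.

We scale displacements by the exit height, and time so that the beam frequencies are $\omega_n=k_n^2$, where $\cos k_n\cosh k_n=-1$. The channel profile, coupling parameter and steady exit velocity are then

$$H(x)=1-b(1-x),\quad b=\frac{2\beta}{1+\beta};\qquad \mu=\frac{4M^*}{(1+\beta)H^*};\qquad V=\frac{k_1^2U^*}{2\pi(1+\beta)}.\tag{1}$$

Let $\mathcal L=\partial_x^4$, clamped at $x=0$ and free at $x=1$. With all modes retained, the beam obeys

$$y_{tt}+2\zeta\mathcal L^{1/2}y_t+\mathcal Ly=\tfrac{\mu}{2}\big(p[y]-p[-y]\big),\tag{2}$$

where $p[y]$ is the pressure in a channel of height $h=H+y$. While the exit velocity $v(t)$ of that channel is positive, the bulk-flow equations integrate to

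$$u=\frac{h(1,t)v+\int_x^1y_t}{h},\qquad \frac{d}{dt}\int_0^1u=\frac{V^2-v^2}{2},\qquad p[y]=P_0-\frac{u^2}{2}-\int_0^xu_t.\tag{3}$$

Integrals without limits are over $(0,1)$, and $\|\cdot\|$ is the $L^2$ norm. We normalize the classical cantilever modes [2] by $\varphi_n(1)=1$, so that

$$\|\varphi_n\|^2=\tfrac14,\qquad \varphi_n'(1)=\sigma_nk_n,\qquad \varphi_n''(x)=(-1)^{n+1}k_n^2\varphi_n(1-x).\tag{4}$$

Here $\sigma_n=\tanh(k_n/2)$ for odd $n$ and $\coth(k_n/2)$ for even $n$, and $k_n=(n-\frac12)\pi+o(1)$. We have $k_1=1.875104\ldots$ and $\sigma_1=0.734095\ldots$, while $k_n>4.69$ and $1<\sigma_n<1.02$ for even $n$. The first mode is increasing and convex, so $0\le\varphi_1\le x\le H$.

For $f=\varphi_n$ or $\varphi_n'$, the quantity $k_n^4f^2+f''^2-2f'f'''$ is constant and equals $k_n^4f(1)^2$. Evaluating it at the extrema of $f$ and using (4) gives

$$|\varphi_n|\le1,\quad|\varphi_n'|\le\sigma_nk_n,\quad|\varphi_n''|\le k_n^2,\quad|\varphi_n'''|\le\sigma_nk_n^3.\tag{5}$$

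For smooth $f$ and $y\in\operatorname{dom}\mathcal L$, we will often use

$$\int fy''''=-f(0)y'''(0)+f'(0)y''(0)+\int f''y'',\qquad \int f''y''=f''(1)y'(1)-f'''(1)y(1)+\int f''''y.\tag{6}$$

### Elimination of the flow variables and energy balance

The linearized flow can be integrated along the channel, as is usual in leakage-flow theory [3–5]. Define

$$G(x)=\int_0^x\frac1H,\qquad I=G(1),\qquad A[y]=\int Gy,\qquad J[y]=\int\frac{y}{H^2}.$$

Let $\mathcal N$ be the inverse of $\chi\mapsto-(H\chi')'$ with zero end values. It is compact, self-adjoint and positive, so $\|(1+\mu\mathcal N)^{-1}\|\le1$. Explicitly,

$$\mathcal Nf'=-F+F(1)\,G/I,\qquad F(x)=\int_0^x f/H.\tag{7}$$

Consider perturbations proportional to $e^{\lambda t}$. Their velocity potential $\Gamma$, flow rate $w$ and pressure $p$ satisfy

$$w=H\Gamma'+Vy/H,\qquad w'=-\lambda y,\qquad p=-\lambda\Gamma-V\Gamma'/H,\qquad \Gamma(0)=p(1)=0.$$

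Write $w_1=w(1)$. Integration gives $\Gamma(1)=Iw_1+\lambda A-VJ$, and the exit condition reads $\lambda\Gamma(1)+V(w_1-Vy(1))=0$. Hence

$$w_1=\frac{V^2y(1)+\lambda VJ-\lambda^2A}{V+I\lambda},\qquad \Gamma(1)=V\,\frac{\lambda A+V(Iy(1)-J)}{V+I\lambda},\tag{8}$$

$$\Gamma=\lambda\mathcal Ny+V\mathcal N(y/H)'+\Gamma(1)\,G/I.\tag{9}$$

The eigenvalue problem is

$$T(\lambda)y:=\mathcal Ly+2\zeta\lambda\mathcal L^{1/2}y+\lambda^2y-\mu p=0.$$

The operator $T:\operatorname{dom}\mathcal L\to L^2$ is a compact perturbation of $\mathcal L$. It is analytic in all its parameters where $V+I\lambda\ne0$, so simple eigenvalues and their eigenfunctions vary analytically.

Multiplying by $\bar\lambda\bar y=-\bar w'$, integrating by parts and taking real parts gives an analogue of Benjamin's energy formula for pipes [6]:

$$\operatorname{Re}\lambda\left[|\lambda|^2\|y\|^2+\|y''\|^2+\mu\!\int\!\Big(\frac{|w|^2}{H}-\frac{V^2|y|^2}{H^3}\Big)\right]=\mu V\operatorname{Re}\big[(Vy(1)-w_1)\bar w_1\big]-2\zeta|\lambda|^2\|\mathcal L^{1/4}y\|^2.\tag{10}$$

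Two estimates will control the high modes. Since $H$ is monotone, (7) and one integration by parts give

$$\|\mathcal Ny''''\|\le4\sup|y''|/\min H.\tag{11}$$

Next, put $\|y\|_n=\max_{0\le j\le3}k_n^{-j}\sup|y^{(j)}|$. If no $\omega_m^2$ is closer to $z\in\mathbb C$ than $\omega_n^2$, then

$$\|y\|_n\le Ck_n^{-3}\|(\mathcal L-z)y\|\qquad\text{for }y\in\operatorname{dom}\mathcal L,\ y\perp\varphi_n,\tag{12}$$

with an absolute constant. Indeed, $|\omega_m^2-z|\ge\frac12|\omega_m^2-\omega_n^2|\ge C^{-1}|m-n|\max(k_m,k_n)^3$, while (5) gives $\|\varphi_m\|_n\le C\max(1,k_m/k_n)^3$. Expanding $y$ in modes and applying the Cauchy–Schwarz inequality proves (12).

## LINEAR STABILITY ANALYSIS

The behavior of mode $n$ is governed by the three numbers

$$A_n=A[\varphi_n],\qquad J_n=J[\varphi_n],\qquad E_n=J_n(I-J_n)-A_n.$$

We drop the index when the mode is fixed, and write $\Psi(x)=\int_x^1\varphi$.

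### The first mode

Inada and Hayama [3] found one-degree-of-freedom flutter of a rigid plate in diverging passages. The corresponding boundaries for the first cantilever mode were computed in Figure 2 of [1]. They can be described exactly in terms of $B=\int\Psi^2/H$ and $K=\int\varphi^2/H^3$.

**Theorem 1.** *There is $\beta_c\in(0.22,0.23)$ such that $E_1>0$ exactly when $\beta>\beta_c$. For any $\zeta\ge0$, the system truncated to the first mode is unstable at some velocity if and only if*

$$E\Big(B+\frac1{4\mu}\Big)>A^2(J-K).\tag{13}$$

*This fails for all $\mu$ if $\beta\le\beta_c$, and holds for small $\mu$ if $\beta>\beta_c$. When it holds, there is a single flutter threshold, with instability at all higher velocities. For $\zeta=0$ the threshold is*

$$V=\omega_1A\,\big\{E+4\mu[EB-A^2(J-K)]\big\}^{-1/2}.$$

*Proof.* For $y=\varphi$, integration by parts gives $-\int p\varphi=w_1(\lambda A+VJ)+\lambda^2B-V^2K$. Put $s=\lambda/V$, $\kappa=\omega_1/V$, $\nu=1/(4\mu)$ and $c=2\zeta\nu\kappa$. By (8), the characteristic equation is $\sum a_js^j=0$, with

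$$a_3=I(\nu+B)-A^2,\quad a_2=\nu+B+Ic,\quad a_1=Ia_0+c-E,\quad a_0=\nu\kappa^2+J-K.$$

Here $a_3>0$ because $A=\int\Psi/H\le\sqrt{IB}$, and $J>K$ because $\varphi\le H$. The Hurwitz condition $a_1a_2>a_0a_3$ becomes

$$\nu\kappa^2+J-K>(E-c)\,\frac{\nu+B+Ic}{A^2+I^2c}.$$

The left side increases with $\kappa$. The right side is nonpositive for $c\ge E$, and decreases with $c$ for $c<E$ since $a_3>0$. There is therefore at most one threshold, and it exists exactly when the reverse inequality holds at $\kappa=0$, which is (13). At equality the critical roots are $\pm i\sqrt{a_0/a_2}$. Setting $c=0$ gives the stated velocity.

It remains to find the sign of $E$. For $b\le0$, we have $H\ge1$ and $\tau:=G(x)/I\le x$. Thus

$$A=I^2\int\tau H\varphi(x(\tau))\,d\tau\ge I^2\int\tau\varphi(\tau)\,d\tau=\frac{I^2}{k_1^2}>\frac{I^2}4\ge J(I-J),$$

so $E<0$. For $0\le b<1$, let $m_i=\int(1-x)^i\varphi$. Then

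$$I=\sum_{i\ge0}\frac{b^i}{i+1},\qquad J=\sum_{i\ge0}(i+1)m_ib^i,\qquad A=m_0I-\sum_{i\ge0}\frac{m_{i+1}b^i}{i+1}.\tag{14}$$

Since $\varphi\le x$, we have $(i+1)m_i\le1/(i+2)$, so $I-J$ has positive coefficients. Keeping only the two extreme terms of the product $J(I-J)$, the coefficient of $b^i$ in $E$ for $i\ge1$ is at least

$$(1-2m_0)(i+1)m_i+\frac{m_{i+1}}{i+1}>0.$$

Hence $E$ is strictly increasing on $[0,1)$.

By (4) and (6), $m_0,\dots,m_4$ equal $0.39150$, $0.10708$, $0.04536$, $0.02360$, $0.01389$ to five decimals. We bound the tails in (14) using $(i+1)m_i\le1/7$ and $m_i\le m_4$ for $i\ge5$.

- At $b=0.361$, we get $I<1.2406$, $J<0.4936$ and $A>0.3691$, so $E<0$.
- At $b=0.373$, we get $I>1.2514$, $0.4965<J<I/2$ and $A<0.3732$, so $E>0$.

Both values of $\beta=b/(2-b)$ lie in $(0.22,0.23)$. ∎

### The higher modes

The need for an expanding passage is peculiar to the first mode.

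**Theorem 2.** *(a) For each even $n$ there is exactly one slope $\beta_n$ at which $A_n=0$. It is negative, and $1+\beta_n\sim2/\sqrt{n\pi}$. At this slope $A_n$ changes sign and $0<J_n<I$, so $E_n>0$. For odd $n$, $A_n$ never vanishes.*

*(b) For each fixed $\beta$, we have $\omega_n|A_n|\to1/H(0)$ and $E_n\to0$, and $E_n>0$ for all large odd $n$.*

*Proof.* By (4)–(6), $k^2A=(-1)^{n+1}/H(0)+O(1/k)$ and $kJ=(-1)^{n+1}/H(0)^2+O(1/k)$. This proves (b).

For $\beta\ge0$, the same formulas give $k^2|A|\ge1/H(0)-\int|(1/H)'|=1$. For $\beta<0$, put

$$\epsilon=-1/b,\qquad\text{so that}\qquad H=\frac{\epsilon+1-x}{\epsilon},\quad\beta=-\frac1{1+2\epsilon}.$$

Let $\tau=1/(1+\epsilon)$, $\psi=(-1)^{n+1}\varphi_n$ and $\Phi(x)=\int_0^{\min(x,1)}\psi$. On $[0,1]$ we have $\Phi=\sigma/k+\psi'''/k^4$, so $0\le\Phi\le2\sigma/k$ by (5). Formula (6) gives

$$k^2A=\epsilon\,[S-(-1)^n\tau],\qquad S=\int\frac{\psi}{(\epsilon+x)^2}=2\int_0^\infty\frac{\Phi\,dx}{(\epsilon+x)^3}>0.$$

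This settles odd $n$. For even $n$, the function

$$\frac S\tau=\frac{\Phi(1)}{1+\epsilon}+2\int\Phi\,\frac{1+\epsilon}{(\epsilon+x)^3}$$

decreases strictly to zero as $\epsilon$ increases. By (5), $\Phi\ge k^2x^3/6-\sigma k^3x^4/24$. Integrating this bound over $0<x<4/(\sigma k)$ shows that the limit of $S/\tau$ at $\epsilon=0$ is at least $2k/(3\sigma)>1$. So $A$ has exactly one zero, and changes sign there.

One integration by parts gives $S=\sigma/(k\epsilon^2)+O(k^{-2}\epsilon^{-3})$. By monotonicity, the zero therefore satisfies $\epsilon\sim k^{-1/2}$.

In the variable $r=(\epsilon+x)^{-2}$ we have $S=\int_0^{\epsilon^{-2}}\Phi\,dr$. For a given integral and upper bound, the first moment of $\Phi$ is least when its mass is packed next to $r=0$. Therefore

$$6\int\frac{\psi}{(\epsilon+x)^4}=12\int_0^{\epsilon^{-2}}r\,\Phi\,dr\ge\frac{3kS^2}{\sigma}.$$

At the zero, $S=\tau$, and (6) yields

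$$\frac{k^2J}{\epsilon^2}=-\sigma k\tau^2-2\tau^3+6\int\frac{\psi}{(\epsilon+x)^4}\ge\tau^2\Big(\frac{3k}\sigma-\sigma k-2\Big)>0.$$

Finally, $J<I$ because $|\varphi|\le1\le H$. ∎

A hand quadrature, on which no proof relies, puts $\beta_2$ near $-0.69$, a contraction ratio of about $5.5$.

### The untruncated heavy beam

Let $V_c$ be the infimum of the velocities at which the untruncated problem has an eigenvalue with positive real part. Take $\zeta=\gamma\mu$ with $\gamma\ge0$ fixed, and define

$$g_n(V)=\frac{2V(E_nV^2-\omega_n^2A_n^2)}{V^2+I^2\omega_n^2}-\gamma\omega_n,\qquad V_n=\inf\{V>0:g_n(V)>0\}.$$

The threshold $V_n$ is finite exactly when $E_n>0$. It then equals $\omega_n|A_n|/\sqrt{E_n}$ if $\gamma=0$. If $\gamma>0$, Descartes' rule shows that it is the only positive zero of $g_n$ and that it is simple. By Theorem 2(b), $V_n\to\infty$ and $V_*=\min_nV_n$ is finite.

**Theorem 3.** *For every $\beta\in(-1,1)$ and $\gamma\ge0$, we have $V_c\to V_*$ as $\mu\to0$. For each $n$ and $V>V_n$, there is an unstable eigenvalue for all small $\mu$, which tends to $i\omega_n$ while its eigenfunction tends to $\varphi_n$.*

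*Proof.* At $\mu=0$ the eigenvalue $i\omega_n$ is simple. By (8) and (10), its continuation satisfies

$$\operatorname{Re}\lambda_n=\mu g_n(V)+O(\mu^2).\tag{15}$$

This proves the second assertion and gives $\limsup V_c\le V_*$.

The lower bound needs estimates that are uniform in $n$. Fix $V_0$, and let $(\lambda,y)$ be any eigenpair with $0<V\le V_0$, $\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda\ge0$. The constants below depend only on $\beta$, $\gamma$ and $V_0$.

Since $\sum1/\omega_m<\infty$, we have $\sup|y|\le C\|\mathcal L^{1/4}y\|\le C\|y''\|$. For small $\mu$, the bracket in (10) is thus at least $\frac12\|y''\|^2$, and the first term on the right is at most $\mu V^3|y(1)|^2/4$. It follows that

$$\operatorname{Re}\lambda\le C\mu,\qquad\gamma|\lambda|^2\le C.$$

Since $|V+I\lambda|\ge\max(V,I|\lambda|)$, formulas (7)–(9) give

$$\|p+\lambda^2\mathcal Ny\|\le C(1+|\lambda|)\sup|y|.\tag{16}$$

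Write the beam equation as $(\mathcal L+\lambda^2)y=\mu f$, with $f=p-2\gamma\lambda\mathcal L^{1/2}y$. Then

$$(1+\mu\mathcal N)f=\mathcal Ny''''+(p+\lambda^2\mathcal Ny)-2\gamma\lambda\mathcal L^{1/2}y.$$

Choose $\omega_n^2$ nearest to $-\lambda^2$. Because $\operatorname{Re}\lambda$ is bounded, $|\lambda|\le C\omega_n$, so (11) and (16) give $\|f\|\le C\omega_n\|y\|_n$. By (12), we may normalize $y$ so that $y-\varphi_n\perp\varphi_n$, and then $\|y-\varphi_n\|_n\le C\mu/k_n$.

Projection on $\varphi_n$ now gives $\lambda=i\omega_n+O(\mu)$. Moreover, by (6),

$$\lambda^2A[y]=-\int Gy''''+\mu\int Gf=-\omega_n^2A_n+O(\mu\omega_n),$$

so $\lambda A[y]=i\omega_nA_n+O(\mu)$. Inserting these estimates in (8), we obtain, uniformly in $n$,

$$\frac{|V+I\lambda|^2}{|\lambda|^2}\operatorname{Re}\big[(Vy(1)-w_1)\bar w_1\big]=E_nV^2-\omega_n^2A_n^2+O(\mu).\tag{17}$$

Now suppose $V_0<V_*$. If $\gamma=0$, Theorem 2 shows that $E_nV^2-\omega_n^2A_n^2$ has a negative upper bound over all $n$ and $0\le V\le V_0$. Then (17) contradicts (10) for small $\mu$. If $\gamma>0$, the bound on $|\lambda|$ leaves finitely many $n$. For these, (10) and (17) give (15), while $g_n<0$ on $[0,V_0]$. This is again a contradiction. ∎

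For parallel walls, $E_n=(-1)^{n+1}(\sigma_n/k_n-k_n^{-2})-\sigma_n^2/k_n^2$, which is positive exactly for odd $n\ge3$. The undamped limit is $V_*=E_3^{-1/2}\approx3.25$, or $U^*\approx5.8$. A two-mode model cannot see this instability.

Related behavior has been seen numerically in other models. Lucey et al. [7] found single-mode flutter of short cantilevered plates, and Tosi et al. [8] found unstable higher modes of an undamped beam in a converging–diverging channel.

### Flutter at vanishing flow velocity

By Theorem 2, the undamped limit $V_*$ vanishes exactly at the slopes $\beta_2,\beta_4,\dots$ We now show that the critical velocity itself vanishes at nonzero mass ratios. Guo and Païdoussis [9] predicted flutter at vanishing velocity from Galerkin computations, for certain edge supports between parallel walls. Here it is produced by the taper, for an ordinary cantilever.

Call a slope *singular* if there are $C,V_0>0$ such that the untruncated problem has a nonreal eigenvalue with positive real part whenever $\zeta\ge0$ and

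$$C\zeta^{1/3}<V<V_0.$$

At such a slope, $V_c=0$ for $\zeta=0$, and $V_c=O(\zeta^{1/3})$ as $\zeta\to0$.

**Theorem 4.** *(a) For each even $n$ and all sufficiently small $M^*/H^*$, there is a singular slope, which tends to $\beta_n$ as $M^*/H^*\to0$.*

*(b) Let $\Lambda=\mathrm I_0\big(\sqrt{8M^*/H^*}\big)$, where $\mathrm I_0$ is the modified Bessel function. Suppose that $\Lambda<6$, which holds for $0<M^*\le1.32\,H^*$. Then for every sufficiently large even $n$ there is a singular slope, and these slopes satisfy $1+\beta\sim2\sqrt{\Lambda/(n\pi)}$.*

*Proof.* **Step 1: a criterion.** Let $y$ be a real, simple mode in still fluid,

$$\mathcal Ly=\omega^2(1+\mu\mathcal N)y,\tag{18}$$

and suppose that $A[y]=0$ and $y(1)\ne0$. By (8), this mode pumps no fluid through the exit when $V=0$. From (8) and (9),

$$T=\mathcal L+\lambda^2(1+\mu\mathcal N)+\mu\lambda V\big(\mathcal K+I^{-2}G\,A[\cdot]\big)+O(V^2+\zeta),$$

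where $\mathcal Ky=\mathcal N(y/H)'+(\mathcal Ny)'/H$.

Since $\int y\,\mathcal Ky=0$ and $A[y]=0$, the perturbed eigenvalue is $i\omega+O(V^2+\zeta)$. Its eigenfunction is $y+V\eta/(i\omega)+O(V^2+\zeta)$, where $\eta$ is a real solution of

$$\mathcal L\eta-\omega^2(1+\mu\mathcal N)\eta=\mu\omega^2\mathcal Ky.\tag{19}$$

Then (8) gives $w_1=\theta Vy(1)+O(V^2+\zeta)$, with

$$\theta=\frac{J[y]-A[\eta]}{I\,y(1)}.$$

Substituting in (10), we find constants $c_1,c_2>0$ such that

$$\operatorname{Re}\lambda=c_1\theta(1-\theta)V^3-c_2\zeta+O(V^4+V\zeta+\zeta^2).\tag{20}$$

The slope is therefore singular if $0<\theta<1$.

For (a), the mode continuing $\varphi_n$ depends continuously on $(\mu,\beta)$. Since $A_n$ changes sign at $\beta_n$, the quantity $A[y]$ vanishes at a nearby slope. We may take $\eta=O(\mu)$, so $\theta\to J_n/I\in(0,1)$ by Theorem 2. This proves (a).

**Step 2: high modes in still fluid.** For (b), replace $(H,\mu)$ by $(\epsilon H,\epsilon\mu)$ in (18), (19) and the definition of $\theta$. This leaves $y$ and the condition $A[y]=0$ unchanged, and divides $\theta$ by $\epsilon$. From now on

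$$H=\epsilon+1-x,\qquad\mu=2(1+2\epsilon)M^*/H^*.$$

Let $n$ be large and even, and write $k=k_n$. Put $\epsilon=ck^{-1/2}$, with $c>0$ in a fixed compact neighborhood of $\sqrt\Lambda$. It suffices to find $c$ for which $A[y]=0$ and the rescaled $\theta$ lies in $(0,1)$.

Equation (18) is equivalent to

$$(\mathcal L-\omega^2)y=\mathcal Py,\qquad\mathcal P=\mu(1+\mu\mathcal N)^{-1}\mathcal N\mathcal L,$$

and (11) gives $\|\mathcal Py\|\le Ck^{5/2}\|y\|_n$. Seek $y=\varphi_n+y^\perp$ with $|\omega^2-\omega_n^2|\le k^3$. By (12), the component of the equation orthogonal to $\varphi_n$ is solved uniquely by a Neumann series, analytic in $\omega^2$, with

$$\|y-\varphi_n\|_n=O(k^{-1/2}).\tag{21}$$

The remaining equation is $\omega^2-\omega_n^2=-4\int\varphi_n\mathcal Py$, whose right side is $O(k^{5/2})$. By Rouché's theorem it has exactly one root in the disc. This gives a simple mode, continuous in $c$, which is real because (18) is self-adjoint.

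**Step 3: canceling the exit flow.** Let $R$ solve $(HR')'=\mu R$ with $R(0)=0$ and $R'(0)=1$. Then

$$(1+\mu\mathcal N)R=R(1)\,G/I,\qquad\text{so}\qquad\frac{\omega^2R(1)}{I}A[y]=\int Ry''''.\tag{22}$$

With $\Sigma(h)=\mathrm I_0(2\sqrt{\mu h})=\sum_j(\mu h)^j/j!^2$, reduction of order gives

$$R=\Lambda_\epsilon\,\Sigma(H)\int_H^{1+\epsilon}\frac{dh}{h\,\Sigma(h)^2},\qquad\Lambda_\epsilon=(1+\epsilon)\Sigma(1+\epsilon)\to\Lambda.$$

Thus $R+\Lambda_\epsilon\Sigma(H)\ln H$ is a smooth function of $H$, uniformly in $\epsilon$. In particular $R(1)\to+\infty$, and for $j\ge1$,

$$R^{(j)}=\Lambda_\epsilon(j-1)!\,H^{-j}+O\big(H^{1-j}(1+|\ln H|)\big).\tag{23}$$

By (4) and (21), we have $y(1)\sim1$, $y'(1)\sim k$, $y''(0)\sim-k^2$ and $y'''(0)\sim k^3$. So (6) gives

$$\int Ry''''=y''(0)+R''(1)y'(1)+O(\epsilon^{-3})=k^2\big(\Lambda/c^2-1+o(1)\big),$$

uniformly in $c$. Hence $A[y]=0$ for some $c=\sqrt\Lambda+o(1)$. We fix this value.

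**Step 4: an identity for $\theta$.** Put $\chi=\mathcal Ny$ and $z=y+\mu\chi=y''''/\omega^2$. Multiplying (19) by $R$ and using (22), we get

$$R(1)y(1)\theta=\int\frac{R'y+\mu R\chi'}{H}-\frac1{\omega^2}\int R\eta''''.$$

The function $W=H(R\chi'-R'\chi)$ satisfies $W'=-Rz$. It vanishes at both ends, because $\int Rz=0$. Since $(1/H)'=1/H^2$, the first integral above equals

$$\int\frac{R'z}{H}+\mu\int\frac{W}{H^2}=\int Zz,\qquad Z=\frac{R'+\mu R}{H}.$$

Therefore

$$\omega^2R(1)y(1)\theta=\int Zy''''-\int R\eta''''.\tag{24}$$

We have $Z(0)\to1$, and $Z''(1)\sim6\Lambda\epsilon^{-4}$ by (23). The other terms in (6) are $O(k^2+\epsilon^{-5})$. Consequently

$$\int Zy''''=k^3\big(6/\Lambda-1+o(1)\big).\tag{25}$$

**Step 5: the term in $\eta$ is negligible.** Since $\|\mu\chi\|=\|\mathcal Py\|/\omega^2=O(k^{-3/2})$, we have, uniformly in $x$,

$$\int_x^1y=-\frac{y'''(x)}{\omega^2}-\mu\int_x^1\chi=O(1/k).$$

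The conditions $\int\chi'=0$ and $A[y]=0$ imply $H\chi'=\int_x^1y$. Hence $|\chi'/H|\le C/(kH^2)$, and an integration by parts gives the same bound for $F=\int_0^xy/H^2$. Using (7),

$$\|\mathcal Ky\|\le\frac{C}{k\epsilon^{3/2}}+\frac{C\|G\|}{k\epsilon^2I}\longrightarrow0,$$

because $\|G\|$ is bounded and $I=\ln(1+1/\epsilon)\to\infty$.

Adding a multiple of $y$ to $\eta$ does not change $\theta$, so take $\eta\perp\varphi_n$. Equation (19) reads

$$(\mathcal L-\omega^2)\eta=\mathcal P\eta+\mu\omega^2(1+\mu\mathcal N)^{-1}\mathcal Ky,$$

and (12) gives $\|\eta\|_n\le Ck\|\mathcal Ky\|=o(k)$. By (6) and (23), $\int R\eta''''=O(k^2\|\eta\|_n)=o(k^3)$.

Combining this with (24) and (25),

$$\theta=\frac{6/\Lambda-1+o(1)}{k\,R(1)},$$

which lies in $(0,1)$ for large $n$ when $\Lambda<6$. The stated range of $M^*$ follows from $\sum_j2.64^j/j!^2<5.99$. ∎

The constant $6$ is sharp for this family of modes. If $\Lambda>6$, the same construction gives $\theta<0$, and (20) shows that these modes are damped at small velocities.

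## NONLINEAR BIFURCATION ANALYSIS

The single-mode Hopf points computed in [1] were all supercritical. We now study this question for the untruncated equations (2)–(3).

We begin with the mean power $\mathcal W$ that one channel delivers to a prescribed periodic motion. Let $\langle\cdot\rangle$ denote a time average. Averaging the identity $\partial_t(hu^2/2)+\partial_x[hu(p+u^2/2)]=-py_t$ gives

$$\mathcal W=\Big\langle\int p\,y_t\Big\rangle=\tfrac12\big\langle h(1,t)\,v\,(V^2-v^2)\big\rangle.$$

Take $y=a\varphi_n$ with $a=2z\cos\omega_nt$, and let dots denote derivatives with respect to $Vt$. Put $\kappa=\omega_n/V$, $s=i\kappa$, $\rho=\varphi_n/H$ and

$$N=\frac{v^2-V^2}{2V^2},\qquad\delta_j=\int\frac{\rho^j(1-\rho)}{H},\qquad\alpha_j=\int\frac{\Psi\rho^j}{H}.$$

Then $v/V=1+N-N^2/2+N^3/2+\cdots$, and (3) becomes $I\dot N+N=-\dot f$, where

$$\begin{aligned}f={}&\delta_0a+\alpha_0\dot a+\big(-\tfrac12IN^2+\delta_0aN-\delta_1a^2-\alpha_1a\dot a\big)\\&+\big(\tfrac12IN^3-\tfrac12\delta_0aN^2-\delta_1a^2N+\delta_2a^3+\alpha_2a^2\dot a\big)+\cdots\end{aligned}$$

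The mean of $N$ is zero. Its first Fourier coefficient is $zN_1+z^3N_3+\cdots$ and its second is $z^2N_2+\cdots$, with

$$N_1=-\frac{s(\delta_0+\alpha_0s)}{1+Is},\qquad N_2=\frac{2s\big(\frac12IN_1^2-\delta_0N_1+\delta_1+\alpha_1s\big)}{1+2Is},$$

$$N_3=-\frac{s}{1+Is}\Big[I\big(\tfrac32|N_1|^2N_1-N_2\bar N_1\big)+\delta_0\big(N_2-|N_1|^2-\tfrac12N_1^2\big)-\delta_1(2N_1+\bar N_1)+3\delta_2+\alpha_2s\Big].$$

The power is $\mathcal W=-V^3\langle(1+a)(N+N^2-N^3/2+N^4/2+\cdots)\rangle$. Its $z^4$ coefficient is therefore $-V^3\ell$, where

$$\ell=2|N_2|^2+\operatorname{Re}\Big[2N_3(1+2\bar N_1)+\bar N_2N_1(4-3N_1)+3|N_1|^2\big(|N_1|^2-N_1\big)\Big].\tag{26}$$

**Theorem 5.** *Let $\zeta=\gamma\mu$ with $\gamma>0$. Suppose that $E_n>0$ and that $V_m\ne V_n$ for $m\ne n$. For small $\mu$, a branch of periodic solutions of (2)–(3) leaves the straight configuration at a velocity $V_H=V_n+O(\mu)$, with frequency $\omega_n+O(\mu)$.*

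*Evaluate $\ell$ at $V_n$. Near the bifurcation, the branch lies in $V>V_H$ (supercritical) if $\ell>0$, and in $V<V_H$ if $\ell<0$. Moreover, $\ell>0$ in each of the following cases:*

*(i) $n=1$, any $\beta>\beta_c$, and $\gamma$ sufficiently large;*

*(ii) $n$ even, $\beta=\beta_n$, and $\gamma$ sufficiently small.*

The condition $V_m\ne V_n$ excludes at most countably many $\gamma$. Indeed, each equation $g_m=0$ with $E_m>0$ expresses $\gamma$ as a rational function of $V$, and these functions have different poles $\pm iI\omega_m$.

*Proof.* We follow the Lyapunov–Schmidt approach to Hopf bifurcation [10]. Rescale time by the unknown frequency $\Omega$, and use the spaces of $2\pi$-periodic functions

$$X=W^{2,2}_t(L^2_x)\cap L^2_t(\operatorname{dom}\mathcal L),\qquad Y=L^2_tL^2_x.$$

For $y\in X$, both $y$ and $\int_x^1y_t$ belong to the Banach algebra $W^{1,2}_t(W^{1,2}_x)$. The linearization in $v$ of the second equation of (3) is the invertible operator $I\Omega\partial_t+V$. So $v\in W^{1,2}_t$ and $p[y]\in Y$ depend analytically on $(y,\Omega,V)$ for small $y$. Equation (2) thus defines an analytic map from $X$ to $Y$, odd in $y$. Its linearization acts on the $j$-th harmonic as $T(ij\Omega)$.

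By (15) and analyticity, $\lambda_n$ crosses the imaginary axis transversally, from left to right, at some $V_H=V_n+O(\mu)$. By the proof of Theorem 3, any imaginary eigenvalue at $V_H$ equals $\pm i\omega_m+O(\mu)$, with $m$ bounded and $g_m(V_H)=O(\mu)$. This forces $m=n$. Hence $T(ij\Omega)$ is invertible at the crossing for all $j\ne\pm1$.

For large $|j|$, compare $T$ with $T_0=\mathcal L+2\zeta\lambda\mathcal L^{1/2}+\lambda^2$. On the imaginary axis, the eigenvalues of $T_0$ have modulus at least $c_\zeta(\omega_m^2+|\lambda|^2)$, so $|\lambda|\,\|\mathcal L^{1/4}T_0^{-1}\|\to0$ as $|\lambda|\to\infty$. Also, the adjoint of $\lambda^2T_0^{-1}$ tends strongly to the identity, and $\mathcal N$ is compact. With (16), this gives $TT_0^{-1}\to1+\mu\mathcal N$ in norm. The linearization is therefore Fredholm of index zero, and its kernel is spanned by the critical mode and its conjugate.

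Fix the phase so that the amplitude $z$ of this mode is real. By time-shift invariance and oddness, the reduced equation is

$$\Delta\cdot\big(i\Omega-\lambda_n(V)\big)=\mu qz^2+O(z^4),$$

with $\Delta$ and $q$ analytic in $(\Omega,V)$. At the crossing, they are the projections on the adjoint eigenfunction of $\partial_\lambda T$ and of the cubic part of $p$, both evaluated on the critical mode.

As $\mu\to0$, the direct and adjoint eigenfunctions tend to $\varphi_n$. Thus $\Delta\to i\omega_n/2$, and $2\omega_n\operatorname{Im}q$ tends to the $z^4$ coefficient of $\mathcal W$. The implicit function theorem gives a branch $(\Omega(z),V(z))$, along which

$$\operatorname{Re}\lambda_n(V)=\mu\big(V_n^3\ell/\omega_n^2+o(1)\big)z^2+O(z^4),$$

where $o(1)$ refers to $\mu\to0$. This proves the existence and direction of the branch.

*Case (ii).* Here $\alpha_0=A_n=0$, and $\kappa\to\infty$ as $\gamma\to0$. Then $N_1=O(1)$, $N_2=\alpha_1s/I+O(1)$ and $N_3=O(\kappa)$, so $\ell=2\alpha_1^2\kappa^2/I^2+O(\kappa)$. This is positive for large $\kappa$, because in a narrowing passage

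$$2\alpha_1=\frac{\Psi(0)^2}{H(0)^2}+\int\Psi^2\,(H^{-2})'>0.$$

*Case (i).* Here $0<b<1$, and $\kappa\to0$ as $\gamma\to\infty$. Expanding (26) and using $\delta_0=I-J$ gives $\ell=2d\kappa^2+O(\kappa^3)$, with

$$d=(I-2J)(3\delta_2-\delta_1)+\big[\alpha_2+\delta_1(4\delta_1-J)\big].$$

We show that both factors of the product are nonnegative and that the bracket is positive.

By (4), $\varphi''\le k_1^2(1-x)$, so $\varphi\le k_1^2(x^2/2-x^3/6)$. Since $k_1^2<15/4$, for every integer $i\ge0$,

$$2(i+1)m_i\le\frac{2k_1^2}{(i+2)(i+4)}\le\frac1{i+1}.$$

Hence $I\ge2J$ by (14). The same bound on $\varphi$ gives $J\le\int\varphi/x^2\le5k_1^2/12<8/5$.

For the second factor, we use the classical fact that integration from the left endpoint preserves log-concavity. Since $\varphi'$ is positive and concave, $\varphi$ is log-concave. So $x\varphi'''/\varphi''=-x\varphi'(1-x)/\varphi(1-x)$ decreases, which means that $\varphi''(e^r)$ is log-concave in $r$. Integrating twice with the weight $e^r$, so is $\varphi(e^r)$. Thus $x\varphi'/\varphi$ decreases, and it is at least $1$ by convexity.

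It follows that $1/\varpi:=H\rho'/\rho=(H/x)(x\varphi'/\varphi)-b$ is positive and decreasing. Changing variable to $\rho$,

$$3\delta_2-\delta_1=\int_0^1(1-\rho)(3\rho-1)\,\varpi\,d\rho\ge0,$$

because $\varpi$ increases, while the polynomial has zero mean and changes sign once, from negative to positive.

The bracket is clearly positive if $4\delta_1\ge J$. Otherwise $K=J-\delta_1>3J/4$. From $\varphi'\le\varphi'(1)<\sqrt2$ we get $\Psi\ge(1-\varphi^2)/(2\sqrt2)$, and then $\int\Psi\varphi^2\ge1/30$. Since $\Psi$ and $H^{-3}$ both decrease, Chebyshev's integral inequality with the weight $4\varphi^2$ gives

$$\alpha_2\ge4K\int\Psi\varphi^2\ge\frac{2K}{15}>\frac J{10}>\frac{J^2}{16}\ge\delta_1(J-4\delta_1).$$

So $d>0$ in both cases. ∎

## CONCLUSIONS

The single-mode flutter reported in [1] sets in at a unique slope between $0.22$ and $0.23$, and it persists for the untruncated heavy beam. The restriction to expanding passages does not persist: some mode flutters on its own at every slope.

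Narrowing can do more than lower the critical velocity. When a mode pumps no fluid through the exit, its leading fluid damping vanishes, and the next term can be destabilizing. For $M^*\le1.32\,H^*$, this removes the stability threshold of the undamped beam at infinitely many slopes.

These results concern the inviscid one-dimensional model. Its long-wave assumption is least reliable for high modes, so the singular slope of the second mode is the natural one to test experimentally. We have proved supercriticality only in the two regimes of Theorem 5. Orbital stability of the cycles and the coupled-mode hysteresis computed in [1] are not treated here.
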